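# The total path length of quadtrees with arbitrary data

Claude

*Autonomous unpublished manuscript*

**Abstract.** A random quadtree is a split tree when the coordinates of the data are independent, and the known limit laws for its total path length rest on this assumption. We remove it in the plane. For independent points from any distribution with continuous marginals, the total path length, centered and divided by $n$, converges to a nondegenerate limit characterized by a fixed point equation. This holds although the mean may oscillate between $n\ln n$ and $2n\ln n$. For every fixed planar point set inserted in random order, the variance is of exact order $n^2$, and the tail bounds for Quicksort hold up to constants in the exponent. The proofs rely on an entropy inequality for two coupled quadtrees. In higher dimensions we obtain a limit law when the coordinates have finite mutual information, and we show that convergence can fail in dimension three.

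## 1. Introduction

The total path length of a search tree is the cost of building it, and it determines the average cost of a successful search. For binary search trees it is also the cost of Quicksort, and its law does not depend on the distribution of the keys. The limit theorem of Régnier [16] and Rösler [17] therefore applies to all continuous data.

Broutin and Holmgren [1] extended this theorem to the split trees of Devroye [4], whose main multidimensional example is the point quadtree [8]. For quadtrees, however, the split tree model describes data with independent coordinates. It does not describe correlated Gaussian points, points in a disc, or points along a coastline. For such data every node has its own split distribution, which depends on the splits above it and need not settle down.

We prove that in the plane the limit theorem is nevertheless distribution-free. The usual first step, an expansion of the mean up to $o(n)$, is unavailable, since even the leading constant may fail to exist. We study instead how much the mean changes when the data are first cut in two by a line parallel to an axis. Such a cut never increases the expected cost, and it never saves more than it would in Quicksort.

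**Plan of the paper.** Section 2 describes the model and earlier work, and states the main results, Theorems 2.1 and 2.2. In Section 3 we deduce them from a statement about cuts, Theorem 3.1, which is proved in Section 4. Higher dimensions are treated in Section 5.

## 2. Quadtrees and path length: Notation and background

A finite subset of $\mathbb R^d$ is *generic* if no two of its points share a coordinate. The quadtree of a generic sequence $z_1,\dots,z_n$ stores $z_1$ at the root. The axis-parallel hyperplanes through $z_1$ define $2^d$ open orthants $R_i(z_1)$, and the $i$th subtree is built in the same way from the points in $R_i(z_1)$. The total path length is the sum of the depths of the points, the root having depth $0$. We take $d=2$ until Section 5.

We consider two models.

* A generic set $A$ is inserted in uniformly random order. We write $\Psi(A)$ for the path length and $G(A)=\mathbf E[\Psi(A)]$.
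* The points $Z_1,Z_2,\dots$ are independent with law $\mu$. We always assume that $\mu$ is *admissible*, meaning that its marginals have no atoms. We write $A_n=\{Z_1,\dots,Z_n\}$, and $\Psi_n$ for the path length. Given $A_n$, it is distributed as $\Psi(A_n)$.

Let $\mu_R$ denote $\mu$ conditioned on a set $R$ of positive mass. The split vector of the root is $\mathcal V=(V_i)$, where $V_i=\mu(R_i(Z_1))$. Its entropy is $H(\mathcal V)=-\sum_iV_i\ln V_i$, and we put $h(u)=H(u,1-u)$. For every admissible $\mu$, the mass to the left of $Z_1$ is a uniform random variable $U$ on $[0,1]$. We will often use that
$$\mathbf E[h(U)]=\frac12,\qquad \mathbf E\Big[\sum_iV_i^{a}\Big]\le\mathbf E[U^a+(1-U)^a]=\frac2{a+1}\quad(a\ge1).\tag{1}$$

**Example 1** (Quicksort). If the points lie on an increasing curve, the quadtree is a binary search tree. Its mean path length is
$$q(n)=2(n+1)\sum_{i=1}^n\frac1i-4n.$$
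We have $q(0)=q(1)=0$ and
$$q(n)=n-1+\frac2n\sum_{i<n}q(i),\qquad q(n+2)-2q(n+1)+q(n)=\frac2{n+2}.\tag{2}$$

**Example 2** (Independent coordinates). If $\mu$ is a product measure, the split vectors of the nodes are independent and identically distributed. The quadtree is a split tree, and $\mathbf E[\Psi_n]\sim n\ln n$.

**An algorithmic point of view.** A *tiling* is a finite family of disjoint open axis-parallel rectangles, possibly unbounded, whose closures cover the plane. We call these rectangles *cells*. If $z$ lies in a cell of a tiling $\mathcal P$, let $\mathcal P^z$ be the tiling in which this cell is divided into four at $z$. Inserting points one by one gives tilings $\mathcal P_m=(\mathcal P_{m-1})^{z_m}$. The quadtree corresponds to $\mathcal P_0=\{\mathbb R^2\}$. Any other initial tiling produces a forest, with one quadtree in each initial cell.

For data with law $\mu$, put $s_m=\sum_{P\in\mathcal P_m}\mu(P)^2$. By (1), the next insertion decreases $s_m$ in conditional mean by at least $\frac13\sum_P\mu(P)^3\ge s_m^2/3$. Jensen's inequality gives $1/\mathbf E[s_{m+1}]\ge1/\mathbf E[s_m]+1/3$. Hence, for any initial tiling,
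$$\mathbf E\Big[\sum_{P\in\mathcal P_m}\mu(P)^2\Big]\le\frac3{m+3}.\tag{3}$$

**Background and previous work.** For independent coordinates, the mean cost of quadtrees was analyzed by Devroye and Laforest [7] and by Flajolet, Gonnet, Puech and Robson [9]. Let $g_d(n)$ be the mean path length for independent coordinates in dimension $d$. Flajolet, Labelle, Laforest and Salvy [10] (see also [2]) showed that
$$g_d(n)=\frac2d\,n\ln n+c_dn+O(n^{1-\eta})\tag{4}$$
for a constant $c_d$ and some $\eta=\eta(d)>0$. We use (4) in our proofs only in Section 5.

Neininger and Rüschendorf [15] obtained the limit law in this model by the contraction method. Their theorem covers any split tree whose mean has a two-term expansion. Such expansions were established by Broutin and Holmgren [1] and, for splits with a density, by Munsonius [14]. See [11] for recent work on other additive functionals of split trees.

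For fixed point sets, Devroye, King and McDiarmid [6] and Devroye and King [5] bound the depth and height of hyperplane search trees by dominating the splits. To our knowledge, no limit law or $O(n)$ fluctuation bound was known for the path length of quadtrees with general data.

Our main result concerns
$$X_n:=\frac{\Psi_n-\mathbf E[\Psi_n]}n.$$

**Theorem 2.1.** *Let $\mu$ be any admissible law on $\mathbb R^2$. Then $X_n$ converges in $L^p$, for every $p<\infty$, to a random variable $X(\mu)$, and $\mathbf E[e^{sX_n}]\to\mathbf E[e^{sX(\mu)}]<\infty$ for all real $s$. For an absolute constant $c>0$,*
$$c\le\operatorname{Var}(X(\mu))\le7.$$
*With $\sigma(\mu,Z_1)\in[0,2H(\mathcal V)]$ defined in (11) below, we have*
$$X(\mu)\overset d=\sum_{i=1}^4V_iX^{(i)}+1-\sigma(\mu,Z_1).\tag{5}$$
*Here, given $Z_1$, the $X^{(i)}$ are independent copies of $X(\mu_{R_i(Z_1)})$, and terms with $V_i=0$ are omitted. The laws of the $X(\mu)$ form the only measurable family of centered laws with uniformly bounded variances that solves (5).*

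The fluctuations have the same order for every individual input.

**Theorem 2.2.** *There are absolute constants $c>0$ and $n_0$ such that every generic set $A\subset\mathbb R^2$ of $n\ge1$ points satisfies $q(n)/2\le G(A)\le q(n)$ and*
$$c\,n^2\mathbf 1_{\{n\ge n_0\}}\le\operatorname{Var}(\Psi(A))\le7n^2.$$
*Moreover, for all $t\ge1$,*
$$\mathbf P\big(|\Psi(A)-G(A)|\ge tn\big)\le2\exp\big(t-\tfrac16t\ln t\big).$$

**Discussion and remarks about the assumptions.**

(i) Admissibility only rules out ties. The law $\mu$ may be singular, and it need not have any self-similarity.

(ii) We have $\sigma=2H(\mathcal V)$ in Example 1 and $\sigma=H(\mathcal V)$ in Example 2. Equation (5) then reduces to the equations of [17] and [15], respectively.

(iii) The centering cannot be replaced by an expansion like (4). Theorem 5.2 gives a law for which $\mathbf E[\Psi_n]/(n\ln n)$ has lower limit $1$ and upper limit $2$.

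(iv) The order $t\ln t$ in Theorem 2.2 is best possible. McDiarmid and Hayward [13] proved that, for fixed $\varepsilon>0$, Quicksort deviates from its mean by more than $\varepsilon q(n)$ with probability $n^{-(2+o(1))\varepsilon\ln\ln n}$.

(v) Theorem 2.1 is false in every dimension $d\ge3$ (Theorem 5.2). A limit law does hold in all dimensions when the coordinates have finite mutual information (Theorem 5.1).

## 3. Cuts and the fluctuations of the path length

The following theorem takes the place of an expansion of the mean. For a set $A$ and a line, write $A'$ and $A''$ for the parts of $A$ on the two sides of the line.

**Theorem 3.1.** *Fix a line parallel to an axis.*

(a) *For every generic set $A$ that avoids the line,*
$$0\le G(A)-G(A')-G(A'')\le q(|A|)-q(|A'|)-q(|A''|).$$

(b) *For every admissible $\mu$, the sequence $n^{-1}\mathbf E[G(A_n)-G(A_n')-G(A_n'')]$ converges.*

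We assume Theorem 3.1 for the rest of this section. Let $|A|=n$, and let $z$ be a point, possibly in $A$, such that $A\cup\{z\}$ is generic. Put $A^i=A\cap R_i(z)$, $n_i=|A^i|$ and $n_0=\mathbf 1_{\{z\in A\}}$. The *saving* of $z$ is
$$S(A,z):=G(A)-\sum_{i=1}^4G(A^i).$$
By (2),
$$q(a+b)-q(a)-q(b)=\sum_{i=1}^a\sum_{j=1}^b\frac2{i+j}\le\int_0^a\!\!\int_0^b\frac{2\,dx\,dy}{x+y}=2a\ln\frac{a+b}a+2b\ln\frac{a+b}b.$$
The sets $A^i$, together with $\{z\}$ if $z\in A$, are obtained from $A$ by successive cuts that avoid the points. Theorem 3.1(a) therefore gives
$$0\le S(A,z)\le2\sum_{i=0}^4n_i\ln\frac n{n_i}\le2n\ln5.\tag{6}$$

Now let $z$ be the first point inserted. Then
$$\Psi(A)-G(A)=\tau+\sum_{i=1}^4\big(\Psi(A^i)-G(A^i)\big),\qquad\tau:=n-1-S(A,z).\tag{7}$$
Given $z$, the four summands are independent and centered. Thus $\mathbf E[\tau]=0$, and $|\tau|\le3n$ by (6). The number of points to the left of $z$ can be written as $\lfloor nU\rfloor$ with $U$ uniform, so that
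$$\sum_{i=1}^4n_i^2\le n^2\big(U^2+(1-U)^2\big),\qquad\max_{1\le i\le4}n_i\le n\max(U,1-U).\tag{8}$$

**Proof of Theorem 2.2.** *The mean.* Let $v=q(n)-q(l)-q(r)$, where $l$ and $r$ count the points to the left and to the right of $z$. Define $\bar v$ in the same way from the points above and below $z$. Both have mean $n-1$, by (2). Superadditivity of $q$ and Lemma 4.1 below give
$$v\le q(n)-\sum_iq(n_i)\le v+\bar v.$$
Since $G(A)=n-1+\mathbf E[\sum_iG(A^i)]$, both bounds on $G(A)$ follow by induction.

*Upper bound on the variance.* The saving has mean $n-1$, so (6) yields
$$\mathbf E[\tau^2]\le(n-1)\big(2n\ln5-(n-1)\big)\le\tfrac73n^2.$$
By (7), (8) and induction, $\operatorname{Var}(\Psi(A))\le\frac73n^2+\frac23\cdot7n^2=7n^2$.

*The tails.* Let $\varphi(s)=2\cosh(6s)-2$. We prove by induction on $n$ that
$$\mathbf E\big[e^{s(\Psi(A)-G(A))/n}\big]\le e^{\varphi(s)},\qquad s\in\mathbb R.\tag{9}$$
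We have $\varphi(\theta s)\le\theta^2\varphi(s)$ for $\theta\in[0,1]$. By (7), (8) and the Cauchy–Schwarz inequality, the left side of (9) is at most
$$e^{\varphi(s)}\Big(\mathbf E\big[e^{2s\tau/n}\big]\,\mathbf E\big[e^{-4\varphi(s)U(1-U)}\big]\Big)^{1/2}.$$
The first expectation is at most $\cosh(6s)$, by convexity. For the second, note that $4U(1-U)\ge2\min(U,1-U)$, which is uniform on $[0,1]$. For $s\ne0$ the second expectation is thus at most
$$\frac{1-e^{-\varphi(s)}}{\varphi(s)}\le\frac2{2+\varphi(s)}=\frac1{\cosh(6s)}.$$
This proves (9). Markov's inequality with $s=\pm\frac16\ln t$ gives the tail bound.

*Lower bound on the variance.* Let $z_1,z_2$ be the first two points, and let $B$ be the part of $A$ in the quadrant of $z_1$ that contains $z_2$. Then $\operatorname{Var}(\Psi(A))\ge\mathbf E[\tau_2^2]$, where
$$\tau_2:=\mathbf E[\Psi(A)\mid z_1,z_2]-\mathbf E[\Psi(A)\mid z_1]=|B|-1-S(B,z_2).$$
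We show that $\tau_2$ is of order $n$ for a positive fraction of the ordered pairs.

Call two points *$\delta$-close* if their ranks differ by at most $\delta n$ in each coordinate. If $z_1,z_2$ are $\delta$-close, all but at most $2\delta n$ points of $B$ lie in a single quadrant of $z_2$. For $\delta\le1/(2e)$, (6) then gives
$$S(B,z_2)\le n\,\omega(\delta),\qquad\omega(\delta):=4\delta+16\delta\ln\frac1{2\delta}.$$
Choose a small $\delta_1$ with $\omega(2\delta_1)\le1/6$, put $\rho=\delta_1/18$, and choose a small $\delta_2$ with $\omega(\delta_2)\le\rho/4$. We take $1/\delta_1$ and $1/\delta_2$ to be integers.

Two points are *concordant* if one is northeast of the other, and *discordant* otherwise. Suppose that two concordant points are each concordant with at least $m$ points. Then $|B|\ge m/2$ for one of their two orders, because the southwest quadrant of the upper point contains that of the lower point. The same holds with "discordant" throughout.

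At least one of the following cases occurs. We take $n$ large.

1. At least $n/3$ points have at least $\rho n$ concordant and at least $\rho n$ discordant points. Divide the ranks in each coordinate into $1/\delta_2$ intervals. By Cauchy–Schwarz, these points form at least $\delta_2^2n^2/9-n$ ordered $\delta_2$-close pairs. At least half of these pairs have $|B|\ge\rho n/2$, and hence $\tau_2\ge\rho n/4-1$.

2. At least $n/3$ points have fewer than $\rho n$ discordant points. The two ranks of such a point differ by less than $\rho n$. These points form at least $\delta_1n^2/9-n$ ordered pairs whose first ranks differ by at most $\delta_1n$. All these pairs are $2\delta_1$-close, and at most $\rho n^2=\delta_1n^2/18$ of them are discordant. At least half of the others have $|B|\ge n/3$, and hence $\tau_2\ge n/6-1$.

3. At least $n/3$ points have fewer than $\rho n$ concordant points. A reflection reduces this to case 2.

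In each case $\mathbf E[\tau_2^2]\ge cn^2$ for an absolute constant $c>0$. ∎

To pass to random data, we check that a single point has little influence on $G$.

**Lemma 3.1.** *If $|A|=n\ge1$ and $A\cup\{z\}$ is generic, then $|G(A\cup\{z\})-G(A)|\le8(1+\ln n)$.*

**Proof.** Fix $z\notin A$ and let $D(A)=G(A\cup\{z\})-G(A)$, so that $D(\varnothing)=0$. Let $y$ be uniform in $A$, and let $B$ be the part of $A$ in the quadrant of $y$ that contains $z$. Condition on the first point of $A\cup\{z\}$. Since $\mathbf E[S(A,y)]=n-1$, we get
$$D(A)=\frac{2n-S(A,z)}{n+1}+\frac n{n+1}\mathbf E[D(B)].$$
By (6), the first term is at most $2$ in absolute value. By (8) and induction,
$$|D(A)|\le2+8\,\mathbf E\big[1+\ln(n\max(U,1-U))\big]=2+8(1+\ln n)-8(1-\ln2).$$
This is at most $8(1+\ln n)$. ∎

For any rectangle $R$, replacing one data point therefore changes $\Gamma=G(A_n\cap R)$ by at most $16(1+\ln n)$. The bounded differences inequality [12] gives
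$$\mathbf E\big[e^{s(\Gamma-\mathbf E\Gamma)/n}\big]\le\exp\big(32s^2(1+\ln n)^2/n\big).\tag{10}$$
In particular $(\Gamma-\mathbf E\Gamma)/n\to0$ in $L^2$.

**Proof of Theorem 2.1.** Given its binomial size, $A_n\cap R$ is a sample from $\mu_R$. Apply Theorem 3.1 to the horizontal line through a point $z$, and then to the vertical line through $z$ in each half-plane. This shows that the limit
$$\sigma(\mu,z):=\lim_{n\to\infty}\frac1n\mathbf E[S(A_n,z)]\tag{11}$$
exists. It is measurable in $(\mu,z)$, and $0\le\sigma(\mu,Z_1)\le2H(\mathcal V)$ by (6). By (10), $S(A_n,z)/n\to\sigma(\mu,z)$ in probability.

Let $C_m$ be the cell of $\mathcal P_{m-1}$ that receives $Z_m$, and put
$$\tau_{m,n}=|A_n\cap C_m|-1-S(A_n\cap C_m,Z_m).$$
Iterating (7) gives, for $k\le n$,
$$\Psi_n-G(A_n)=\sum_{m\le k}\tau_{m,n}+\sum_{C\in\mathcal P_k}\big(\Psi(A_n\cap C)-G(A_n\cap C)\big).$$
Given $Z_1,\dots,Z_k$ and $A_n$, the terms of the last sum are independent and centered. By Theorem 2.2 and (3), the second moment of that sum is at most
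$$7\,\mathbf E\Big[\sum_{C\in\mathcal P_k}|A_n\cap C|^2\Big]\le7n+\frac{21n^2}{k+3}.$$

Fix $m$ and condition on $Z_1,\dots,Z_m$. The later points in $C_m$ form a sample from $\mu_{C_m}$. By Lemma 3.1, removing $Z_m$ from $A_n\cap C_m$ changes the saving by $O(\ln n)$. Hence $\tau_{m,n}/n$ converges in probability to $\mu(C_m)(1-\sigma(\mu_{C_m},Z_m))$. It is bounded by $3$, so it also converges in $L^2$. Taking $m=1$ shows in particular that
$$\mathbf E[\sigma(\mu,Z_1)]=1.\tag{12}$$
By (10), $(G(A_n)-\mathbf E[\Psi_n])/n\to0$ in $L^2$. Letting $n\to\infty$ and then $k\to\infty$, we conclude that
$$X_n\longrightarrow X(\mu):=\sum_{m\ge1}\mu(C_m)\big(1-\sigma(\mu_{C_m},Z_m)\big)\qquad\text{in }L^2.$$

By (9) and (10), $\sup_n\mathbf E[e^{sX_n}]<\infty$ for every $s$. This gives convergence in $L^p$ and convergence of the exponential moments. The variance bounds follow from Theorem 2.2, since $\operatorname{Var}(\Psi_n)=\mathbf E[\operatorname{Var}(\Psi_n\mid A_n)]+o(n^2)$.

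Given $Z_1$, the points in the four quadrants form independent i.i.d. sequences, which are independent of the subtree sizes. Dividing (7) by $n$ and passing to the limit therefore gives (5).

Finally, take any solution of (5) in the stated class and iterate the equation $j$ times. The result is a sum of terms that do not depend on the solution, plus a remainder whose second moment is $O((2/3)^j)$ by (1). This proves uniqueness. ∎

## 4. The effect of a cut on the average path length

### 4.1. Plan of the proof of Theorem 3.1

We insert the same points into two tilings, one with the cut and one without. The two structures soon differ, but their cells remain in a special position.

Write $x(R)$ and $y(R)$ for the two projections of a rectangle $R$. We say that $\mathcal P$ *crosses* $\mathcal Q$ if
$$x(Q)\subseteq x(P)\quad\text{and}\quad y(P)\subseteq y(Q)$$
whenever $P\in\mathcal P$ and $Q\in\mathcal Q$ intersect. In words, the cells of $\mathcal P$ are wider and shorter than the cells of $\mathcal Q$ that they meet. Let $\mathcal P\vee\mathcal Q$ be the tiling formed by the nonempty intersections $P\cap Q$.

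We treat the two parts of the theorem together, using a weight $w$ and a function $f$.

* In the *finite setting*, $w(R)=|A\cap R|$ and $f=q$. Only points of $A$ are inserted, and every point of $A$ lies in a cell of both tilings or of neither.
* In the *continuous setting*, $w=\mu$ and $f(t)=2t\ln t$.

Define
$$F(\mathcal P)=\sum_{P\in\mathcal P}f(w(P)),\qquad W(\mathcal P,\mathcal Q)=F(\mathcal P)-F(\mathcal P\vee\mathcal Q).$$
Since $f$ is superadditive, $W\ge0$. In the continuous setting, $W(\mathcal P,\mathcal Q)$ is twice the conditional entropy of $\mathcal Q$ given $\mathcal P$, so $W(\mathcal P,\mathcal Q)+W(\mathcal Q,\mathcal P)$ is twice the Rokhlin distance between the tilings.

For $z\in R$, let $R^l$ and $R^r$ be the parts of $R$ strictly to the left and to the right of $z$, and put
$$v(R,z)=f(w(R))-f(w(R^l))-f(w(R^r)).$$

**Proposition 4.1.** *Suppose that $\mathcal P$ crosses $\mathcal Q$, and that $z\in P\cap Q$ with $P\in\mathcal P$ and $Q\in\mathcal Q$. Then $\mathcal P^z$ crosses $\mathcal Q^z$, and*
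$$W(\mathcal P^z,\mathcal Q^z)-W(\mathcal P,\mathcal Q)\le v(Q,z)-v(P,z).\tag{13}$$

Exchanging the axes exchanges the roles of the two tilings. If $\bar v$ is defined like $v$ with a horizontal cut, we thus also have
$$W(\mathcal Q^z,\mathcal P^z)-W(\mathcal Q,\mathcal P)\le\bar v(P,z)-\bar v(Q,z).\tag{14}$$

By symmetry we may take the line in Theorem 3.1 to be horizontal. Let $\mathcal P_0$ consist of the two half-planes, and let $\mathcal Q_0=\{\mathbb R^2\}$. Then $\mathcal P_0$ crosses $\mathcal Q_0$, so $\mathcal P_m$ crosses $\mathcal Q_m$ for every $m$.

**Proposition 4.2.** *In the continuous setting, suppose that $\mathbf E[W(\mathcal P_n,\mathcal Q_n)+W(\mathcal Q_n,\mathcal P_n)]$ is bounded. Then $\mathbf E[F(\mathcal P_n)-F(\mathcal Q_n)]\to0$.*

The two propositions are proved in Sections 4.3 and 4.4. We first deduce the theorem.

**Proof of Theorem 3.1.** (a) When a point falls into a cell $R$, it becomes an ancestor of the other $w(R)-1$ points of that cell. Given the past and $R$, the point is uniform in $A\cap R$. By (2), both $v(R,z)$ and $\bar v(R,z)$ then have conditional mean $w(R)-1$.

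Summed over all insertions, the terms in (13) and (14) involving $Q$ therefore have mean $G(A)$. Those involving $P$ have mean $G(A')+G(A'')$. After the last insertion all cells are empty, so $W=0$. Summing (13) and (14) separately gives
$$-W(\mathcal P_0,\mathcal Q_0)\le G(A)-G(A')-G(A'')\le W(\mathcal Q_0,\mathcal P_0).$$
Since $\mathcal P_0\vee\mathcal Q_0=\mathcal P_0$, this is the claim.

(b) Let
$$a_n=\sum_{m<n}\mathbf E\Big[\sum_{P\in\mathcal P_m}\mu(P)^2\Big].$$
This is the expected depth of $Z_{n+1}$ in the forest grown from $\mathcal P_0$. Define $b_n$ in the same way from the tilings $\mathcal Q_m$. Then
$$\mathbf E[G(A_n)-G(A_n')-G(A_n'')]=\sum_{m<n}(b_m-a_m),$$
so it suffices to show that $b_n-a_n$ converges.

If $z$ has law $\mu_R$, then $v(R,z)$ and $\bar v(R,z)$ are distributed as $2\mu(R)h(U)$, which has mean $\mu(R)$. By (13) and (14), the two sequences
$$\Lambda_n=\mathbf E[W(\mathcal P_n,\mathcal Q_n)]+a_n-b_n,\qquad\Lambda_n'=\mathbf E[W(\mathcal Q_n,\mathcal P_n)]+b_n-a_n$$
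are nonincreasing. Their sum is nonnegative, so each is bounded below and converges. Their sum is also bounded above, so Proposition 4.2 applies. Therefore
$$2(a_n-b_n)=\Lambda_n-\Lambda_n'-\mathbf E[F(\mathcal P_n)-F(\mathcal Q_n)]$$
converges. ∎

### 4.2. An entropy inequality for the mean cost of Quicksort

The finite setting works because $q$ satisfies Shannon's inequality exactly.

**Lemma 4.1.** *Let $(m_{ij})$ be a finite nonnegative matrix with row sums $r_i$, column sums $c_j$ and total $m$. Then*
$$\sum_if(r_i)-\sum_{i,j}f(m_{ij})\le f(m)-\sum_jf(c_j)\tag{15}$$
*holds for $f(t)=2t\ln t$. If the entries are integers, it also holds for $f=q$.*

**Proof.** For $t\ln t$, inequality (15) says that mutual information is nonnegative.

Fix $\theta\in(0,1]$. Consider independent weights, each standard exponential with probability $\theta$ and zero otherwise. Let $Y_n$ be a sum of $n$ such weights, and put $f_\theta(n)=\mathbf E[Y_n\ln Y_n]$. Replace each entry $m_{ij}$ by a sum of $m_{ij}$ weights, apply (15) for $t\ln t$, and take expectations. This shows that $f_\theta$ satisfies (15).

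The gamma integral gives $f_1(n)=n(\sum_{i\le n}1/i-\gamma)$, where $\gamma$ is Euler's constant. The second forward difference of $f_1$ at $n$ is $1/(n+1)$. Since $f_\theta(n)=\mathbf E[f_1(\operatorname{Bin}(n,\theta))]$, that of $f_\theta$ is
$$\theta^2\,\mathbf E\Big[\frac1{\operatorname{Bin}(n,\theta)+1}\Big]=\theta\,\frac{1-(1-\theta)^{n+1}}{n+1}.$$
Integrating against $d\theta/\theta$ over $(0,1]$ gives $1/(n+2)$. Comparing with (2), and checking the values at $n=0$ and $n=1$, we obtain
$$q(n)=2\int_0^1f_\theta(n)\,\frac{d\theta}\theta-2(1-\gamma)n.$$
The function $n\mapsto n$ satisfies (15) with equality, so $q$ satisfies (15). ∎

### 4.3. The crossing structure: Proof of Proposition 4.1

Let $\tilde P\in\mathcal P^z$ and $\tilde Q\in\mathcal Q^z$ intersect. Let $P_*\in\mathcal P$ and $Q_*\in\mathcal Q$ be the cells that contain them, so that $x(Q_*)\subseteq x(P_*)$ and $y(P_*)\subseteq y(Q_*)$. We check that $x(\tilde Q)\subseteq x(\tilde P)$.

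* If $z\notin P_*$, then $\tilde P=P_*$ and the inclusion is clear.
* If $z\in P_*$ and the abscissa of $z$ is not in $x(Q_*)$, then $x(Q_*)$ lies on one side of that abscissa. This must be the side of $\tilde P$.
* If $z\in P_*$ and its abscissa is in $x(Q_*)$, then $z\in Q_*$, because $y(P_*)\subseteq y(Q_*)$. Both cells are cut at the same abscissa, and $\tilde P$ and $\tilde Q$ lie on the same side of it.

The inclusion $y(\tilde P)\subseteq y(\tilde Q)$ follows by symmetry. Thus $\mathcal P^z$ crosses $\mathcal Q^z$.

Let $\mathcal J=\mathcal P\vee\mathcal Q$. The insertion draws four segments through $z$. The vertical segment across $Q$ contains the one across $P$, and the horizontal segment across $P$ contains the one across $Q$. Hence $\mathcal J''=\mathcal P^z\vee\mathcal Q^z$ is obtained from $\mathcal J$ in two steps. First cut along the vertical segment across $Q$, which gives a tiling $\mathcal J'$. Then cut along the horizontal segment across $P$.

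For the first step, apply Lemma 4.1 inside $Q$. The rows are the cells of $\mathcal J$ contained in $Q$. The columns are the parts of $Q$ to the left of, on, and to the right of the vertical line through $z$. The entries are the weights of the intersections. The middle column has weight $1$ in the finite setting and $0$ in the continuous one, so $f$ vanishes on its entries and on its sum. We obtain
$$F(\mathcal J)-F(\mathcal J')\le v(Q,z).\tag{16}$$

For the second step, note that every cell of $\mathcal J'$ in $P$ lies in $P^l$ or in $P^r$. Apply Lemma 4.1 inside each of these two rectangles. The rows are the cells of $\mathcal J'$ that it contains, and the columns are its parts above and below $z$. Adding the two resulting inequalities gives
$$F(\mathcal J')-F(\mathcal J'')\le F(\mathcal P)-v(P,z)-F(\mathcal P^z).\tag{17}$$
The sum of (16) and (17) is (13). ∎

### 4.4. Coalescence of the cells: Proof of Proposition 4.2

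Let $Z$ have law $\mu$ and be independent of the data. Let $P_n\in\mathcal P_n$ and $Q_n\in\mathcal Q_n$ be the cells that contain $Z$, and put
$$J_n=P_n\cap Q_n,\qquad r_n=\frac{\mu(J_n)}{\mu(P_n\cup Q_n)},\qquad T=\inf\{n:P_n=Q_n\}.$$
The two cells remain equal after time $T$. We first show that $T<\infty$ almost surely.

Since $a+b-1\le ab$ for $a,b\ge1$,
$$\mathbf E\Big[\ln\frac1{r_n}\Big]\le\mathbf E\Big[\ln\frac{\mu(P_n)}{\mu(J_n)}+\ln\frac{\mu(Q_n)}{\mu(J_n)}\Big]=\frac12\mathbf E\big[W(\mathcal P_n,\mathcal Q_n)+W(\mathcal Q_n,\mathcal P_n)\big].$$
By assumption, this is at most some constant $K$.

Condition on $Z_1,\dots,Z_n$, $P_n$ and $Q_n$. With probability $r_n^2$, the next two data points to fall in $P_n\cup Q_n$ both fall in $J_n$. On this event, these two points and $Z$ are independent with law $\mu_{J_n}$.

By the Erdős–Szekeres theorem, any five generic points contain a monotone triple. Three i.i.d. points are therefore monotone with probability at least $1/10$. So with probability at least $1/30$, the point $Z$ lies in the open rectangle that has the two data points as opposite corners. After both are inserted, this rectangle is the cell of $Z$ in both tilings. Consequently
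$$\mathbf E[r_n^2\mathbf 1_{\{T>n\}}]\le30\,\mathbf P(n<T<\infty).$$
For $0<\varepsilon<1$ it follows that
$$\mathbf P(T>n)\le\frac K{\ln(1/\varepsilon)}+\frac{30}{\varepsilon^2}\mathbf P(n<T<\infty).$$
Letting $n\to\infty$ and then $\varepsilon\to0$ shows that $\mathbf P(T>n)\to0$.

The tiling $\mathcal P_n$ has $3n+2$ cells, so $\mathbf P(n\mu(P_n)\le t)\le5t$ for $n\ge1$. By (3), $\mathbf P(n\mu(P_n)\ge t)\le3/t$. Hence $\ln(n\mu(P_n))$ is bounded in $L^2$, and the same holds for $Q_n$. By the Cauchy–Schwarz inequality,
$$\mathbf E[F(\mathcal P_n)-F(\mathcal Q_n)]=2\,\mathbf E\Big[\big(\ln(n\mu(P_n))-\ln(n\mu(Q_n))\big)\mathbf 1_{\{T>n\}}\Big]\longrightarrow0.\qquad∎$$

## 5. Extensions and concluding remarks

### 5.1. Higher dimensions and finite mutual information

**Theorem 5.1.** *Let $\mu$ be admissible on $\mathbb R^d$, and let $\pi$ be the product of its marginals. Suppose that the relative entropy $I=\mathrm{KL}(\mu\,\|\,\pi)$ is finite. Then $X_n$ converges in $L^1$, and*
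$$\mathbf E[\Psi_n]=\frac2d\,n\ln n+c(\mu)n+o(n),\qquad c_d\le c(\mu)\le c_d+\frac{2I}d.$$

This covers, for instance, all nondegenerate Gaussian laws and all bounded densities with bounded support. We derive it from a criterion that will also be used in Section 5.2.

Consider the infinite quadtree of $Z_1,Z_2,\dots$. A node $u$ has a depth $|u|$, a cell $C_u$ of mass $L_u>0$, and a split vector $\mathcal V_u$. Put $n_u=|A_n\cap C_u|$. Given the cells and the counts at depth $j$, the points in these cells are independent samples from the laws $\mu_{C_u}$. By induction on the depth,
$$\mathbf E[n_u\mid\text{the points stored at the ancestors of }u]\le nL_u,\qquad\mathbf E\Big[\sum_{|u|=j}n_u^2\Big]\le(2/3)^jn^2.\tag{18}$$

Let $Z$ be an independent point with law $\mu$, and let $\mu_j$ be $\mu$ conditioned on the cell of depth $j$ that contains $Z$. For any fixed axis-parallel hyperplane,
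$$\mathbf P(\text{the cell of }Z\text{ at depth }j\text{ meets the hyperplane})\le(3/4)^j.\tag{19}$$
Indeed, suppose that a fraction $s$ of the mass of the current cell lies on one side of the hyperplane. The next split then separates $Z$ from the hyperplane with probability $(s^2+(1-s)^2)/2\ge1/4$.

Fix $k\ge1$ and write $g=g_k$. For an admissible law $\nu$, let $\bar H(\nu)$ be the mean entropy of its split vector. Put $\Delta(\nu,0)=0$ and, for $m\ge1$,
$$\Delta(\nu,m)=m-1+\mathbf E\Big[\sum_ig(m_i)\Big]-g(m).$$
Here the $m_i$ are the subtree sizes of the root for $m$ points with law $\nu$.

**Proposition 5.1.** *Suppose that $\sum_j\mathbf E|\bar H(\mu_j)-k/2|<\infty$, and that $\Delta(\mu_j,m)\to0$ almost surely as $j\to\infty$, for each $m$. Then*
$$\frac{\Psi_n-g_k(n)}n\longrightarrow\sum_{j\ge0}\sum_{|u|=j}L_u\Big(1-\frac2kH(\mathcal V_u)\Big)\qquad\text{in }L^1.\tag{20}$$

**Proof.** We have $\Psi_n-g(n)=\sum_ut_u$, where $t_u=n_u-1+\sum_ig(n_{ui})-g(n_u)$ if $n_u\ge1$, and $t_u=0$ otherwise. We may take $\eta\le1/4$ in (4). Then
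$$t_u=n_u+\frac2k\sum_in_{ui}\ln\frac{n_{ui}}{n_u}+O(n_u^{1-\eta}).$$
Below, $K$ denotes constants that depend only on $d$ and $k$. We see that $|t_u|\le Kn_u$, and that $t_u/n$ converges boundedly to the corresponding term of (20). Since $x\ln x$ is $\frac12$-Hölder on $[0,1]$, the same formula gives
$$|\Delta(\nu,m)|\le\frac{2m}k\Big|\bar H(\nu)-\frac k2\Big|+Km^{1-\eta}.\tag{21}$$

It remains to show that $n^{-1}\sum_{|u|\ge J}t_u\to0$ in $L^1$ as $J\to\infty$, uniformly in $n$. At depth $j$, the differences $t_u-\Delta(\mu_{C_u},n_u)$ are conditionally independent and centered. By (18), their sum has $L^2$ norm at most $Kn(2/3)^{j/2}$. So we need only bound $\mathbf E\sum_{|u|\ge J}|\Delta(\mu_{C_u},n_u)|$. Fix $N\ge1$ and $\varepsilon>0$.

*Nodes with $n_u>N$.* By (18), the first term of (21) contributes at most $Kn\sum_{j\ge J}\mathbf E|\bar H(\mu_j)-k/2|$.

For the second term, note that the nodes with $M<n_u\le2M$ form at most $n/M$ disjoint paths. At each step of such a path, with conditional probability at least $1/2$, all children have size at most $3n_u/4$; see (8). Three such steps end the path, so its expected length is at most $6$. Summing over $M=N,2N,4N,\dots$ bounds the contribution of the second term by $KnN^{-\eta}$.

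*Nodes with $1\le n_u\le N$.* Call a law $\nu$ *bad* if $|\Delta(\nu,m)|>\varepsilon$ for some $m\le N$, and call $u$ bad if $\mu_{C_u}$ is. The nodes that are not bad contribute at most $\varepsilon n$. Each bad node contributes at most $KN$.

The number of nonempty bad nodes of depth at least $J$ is at most the sum of $n_u$ over the topmost ones. By (18), its mean is at most $n\,\mathbf P(\mu_j\text{ is bad for some }j\ge J)$. This probability tends to $0$ as $J\to\infty$.

To conclude, let $J\to\infty$, then $N\to\infty$ and $\varepsilon\to0$. ∎

**Proof of Theorem 5.1.** We apply Proposition 5.1 with $k=d$. Let $\mathcal V_u'$ be the proportions in which the split at $u$ divides $\pi_{C_u}$. This is a product law on $\{0,1\}^d$. If $U_{u,1},\dots,U_{u,d}$ are the marginal proportions of $\mathcal V_u$, then
$$0\le\sum_{i=1}^dh(U_{u,i})-H(\mathcal V_u)\le\mathrm{KL}(\mathcal V_u\,\|\,\mathcal V_u').$$
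By the chain rule for relative entropy,
$$\sum_{|u|<J}L_u\,\mathrm{KL}(\mathcal V_u\,\|\,\mathcal V_u')=\sum_{|u|=J}L_u\ln\frac{L_u}{\pi(C_u)}\le I.$$
Given $C_u$, each $U_{u,i}$ is uniform. Hence the terms $d/2-\bar H(\mu_j)$ are nonnegative, and their expectations sum to at most $I$. This is the first hypothesis of the proposition. It also gives the bounds on $c(\mu)$, on taking expectations in (20).

For the second hypothesis, apply (19) to all axis-parallel hyperplanes with a rational coordinate. Almost surely, the cells of $\mu$-almost every point shrink to that point. Fix a tree with this property. Let $\mathcal F_j$ be the $\sigma$-field generated by its cells at depth $j$, where boxes of zero $\mu$-mass are left undivided.

The set $E$ of points whose cells shrink to them belongs to $\mathcal F_\infty$, and so does every Borel subset of $E$. The density $p=d\mu/d\pi$ vanishes $\pi$-almost everywhere outside $E$, so it has an $\mathcal F_\infty$-measurable version.

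Let $\pi_j$ be $\pi$ conditioned on the cell of $Z$ at depth $j$. Martingale convergence, applied to $|p-r|$ for all rational $r$, gives $\int|p-p(Z)|\,d\pi_j\to0$ almost surely. Since $p(Z)>0$, the total variation distance between $\mu_j$ and $\pi_j$ tends to $0$. Finally, $\pi_j$ is a product law, so $\Delta(\pi_j,m)=0$. Thus $\Delta(\mu_j,m)\to0$. ∎

### 5.2. A counterexample in dimension three

**Theorem 5.2.** *There is an admissible law $\nu$ on $\mathbb R^2$ with the following properties.*

(a) *For data with law $\nu$, the ratio $\mathbf E[\Psi_n]/(n\ln n)$ has lower limit $1$ and upper limit $2$.*

(b) *For data with law $\nu\otimes\mathrm{Unif}[0,1]$ in $\mathbb R^3$, the sequence $X_n$ does not converge in distribution.*

Repeating a coordinate extends (b) to every $d\ge3$.

The law $\nu$ will look alternately one-dimensional and two-dimensional. A *block law* of order $M$ and type $\kappa\in\{1,2\}$ is a law on $[0,1]^2$ with uniform marginals and the following form. On each square of the $M\times M$ grid, it is a multiple of length on the increasing diagonal if $\kappa=1$, and a multiple of area if $\kappa=2$. Let $\beta=\operatorname{Var}(2h(U))>0$.

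**Lemma 5.1.** *Let $\nu$ be a block law of type $\kappa$ supported in $\{|x-y|\le\varepsilon\}$. For data with law $\nu$, we have $\mathbf E[\Psi_n]\sim(2/\kappa)n\ln n$. For data with law $\nu\otimes\mathrm{Unif}[0,1]$, the sequence $X_n$ converges in $L^1$ to a limit $Y$ with $\mathbf E[Y^4]=O(1)$ and*
$$\operatorname{Var}(Y)=\begin{cases}\frac9{10}\beta+O(\sqrt\varepsilon),&\kappa=1,\\[2pt]\beta+O(\sqrt\varepsilon),&\kappa=2.\end{cases}$$
*The implied constants are absolute.*

**Proof.** On a rectangle that meets no grid line, $\nu$ generates the same tree as independent coordinates in dimension $\kappa$. By (19), Proposition 5.1 therefore applies to every $\nu_R$ with $k=\kappa$, and to $\nu\otimes\mathrm{Unif}[0,1]$ with $k=\kappa+1$.

In particular, the mean path length for $\nu_R$ is $g_\kappa(n)+e(R)n+o(n)$. By (19) and (20), the function $e$ is bounded over all rectangles $R$, and it vanishes if $R$ meets no grid line. If $z$ splits $R$ into rectangles $R_i$ with proportions $\mathcal V$, definition (11) gives
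$$\sigma(\nu_R,z)=\frac2\kappa H(\mathcal V)+e(R)-\sum_iV_ie(R_i).\tag{22}$$

Now consider the three-dimensional tree. The cell $C_u$ is the product of a rectangle $R_u$ and an interval. Let $\hat{\mathcal V}_u$ be the planar split vector at $u$, and let $\sigma_u$ be the corresponding value of $\sigma(\nu_{R_u},\cdot)$. The third coordinate is split in an independent uniform proportion $U_u$, so $H(\mathcal V_u)=H(\hat{\mathcal V}_u)+h(U_u)$.

Substitute (22) in (20) and sum over $|u|<J$. The terms involving $e$ telescope to a multiple of
$$e(\mathbb R^2)-\sum_{|u|=J}L_ue(R_u).$$
The last sum tends to $0$ in $L^1$, by (19). After centering, we are left with
$$Y=\sum_uL_u\xi_u,\qquad\xi_u=\frac{\kappa(1-\sigma_u)+1-2h(U_u)}{\kappa+1}.$$
Given the splits above depth $j$, the $\xi_u$ with $|u|=j$ are independent and bounded by $2$. They are centered, by (1) and (12). The contribution of depth $j$ thus has fourth moment at most $48\,\mathbf E[(\sum_{|u|=j}L_u^2)^2]\le48(2/3)^j$. Hence $\mathbf E[Y^4]=O(1)$.

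To compute the variance, put $\theta_u=\min(1,4\varepsilon/L_u)$. The points discordant with a given point of the support have $\nu$-mass at most $4\varepsilon$, and hence $\nu_{R_u}$-mass at most $\theta_u$. Let $U_u'$ be the uniform proportion in which the first coordinate is split. Then
$$\sigma_u\le2H(\hat{\mathcal V}_u)\le2h(U_u')+O(\sqrt{\theta_u}).$$
Both $\sigma_u$ and $2h(U_u')$ have conditional mean $1$. Their conditional $L^1$ distance is therefore $O(\sqrt{\theta_u})$, and
$$\mathbf E[\xi_u^2\mid C_u]=\frac{\kappa^2+1}{(\kappa+1)^2}\,\beta+O(\sqrt{\theta_u}).$$
The same bound on the discordant mass gives
$$\mathbf E\Big[\sum_iL_{ui}^2\Bigm|C_u\Big]=\Big(\frac49+O(\theta_u)\Big)L_u^2.$$
By (1),
$$\sum_u\mathbf E[L_u^2\sqrt{\theta_u}]\le2\sqrt\varepsilon\sum_u\mathbf E[L_u^{3/2}]\le10\sqrt\varepsilon.$$
It follows first that $\sum_u\mathbf E[L_u^2]=9/5+O(\sqrt\varepsilon)$, and then that
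$$\operatorname{Var}(Y)=\frac95\cdot\frac{\kappa^2+1}{(\kappa+1)^2}\,\beta+O(\sqrt\varepsilon).\qquad∎$$

**Proof of Theorem 5.2.** Choose $\varepsilon=1/M_1$ so small that the error terms in the variances of Lemma 5.1 are less than $\beta/40$. Let $\nu_1$ be uniform on the $M_1$ diagonal squares of the grid of order $M_1$.

Suppose that a block law $\nu_m$ of order $M_m$ and type $\kappa_m$ has been defined, and let $Y_m$ be the limit given by Lemma 5.1. Choose $n_m\ge m$ so large that, at $n=n_m$:

* for $\nu_m$, the ratio $\mathbf E[\Psi_n]/(n\ln n)$ is within $1/m$ of $2/\kappa_m$;
* for $\nu_m\otimes\mathrm{Unif}[0,1]$, the law of $X_n$ is within Lévy distance $1/m$ of that of $Y_m$.

Take a multiple $M_{m+1}\ge mn_m^4$ of $M_m$. Let $\nu_{m+1}$ be the block law of order $M_{m+1}$ and of the other type that gives each square of this grid the same mass as $\nu_m$ does. It is still supported in $\{|x-y|\le\varepsilon\}$.

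The laws $\nu_m$ converge weakly to a law $\nu$ with uniform marginals. For every $m$, the laws $\nu$ and $\nu_m$ agree on the squares of the grid of order $M_{m+1}$.

Couple samples of size $n_m$ from $\nu$ and $\nu_m$ so that corresponding points lie in the same square of that grid, and give them the same third coordinates. The trees coincide unless two points share a row or a column, which has probability at most $n_m^2/M_{m+1}$. Since $\Psi_n\le n^2$, the mean path lengths differ by at most $1/m$. Together with the bounds on the mean in Theorem 2.2, this proves (a).

The coupling also shows that, for $\nu\otimes\mathrm{Unif}[0,1]$, the Lévy distance between $X_{n_m}$ and $Y_m$ tends to $0$. If $X_n$ converged in distribution, so would $Y_m$. The fourth moments of the $Y_m$ are bounded, so their variances would converge. But consecutive variances differ by at least $\beta/20$. This proves (b). ∎

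### 5.3. Open questions

We have not determined whether the convergence in Theorem 2.1 is almost sure, as it is for binary search trees [16].

Theorem 5.2 also leaves open whether $\operatorname{Var}(\Psi(A))=O(n^2)$ holds for all point sets in dimension $d\ge3$. The proof of Proposition 4.1 does not extend to that case. A point of $P$ may lie within the range of $Q$ in one coordinate and outside it in another, and the crossing relation is then lost.
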